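\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rep}{\mathcal{R}ep}
\newcommand{\Mex}{\mathit{Mex}}
\newcommand{\Lex}{\mathit{Lex}}
\newcommand{\Alt}{\mathit{Alt}}
\newcommand{\Tw}{\mathit{Tw}}
\newcommand{\Hom}{\mathit{Hom}}
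\newcommand{\End}{\mathit{End}}
\newcommand{\Ext}{\mathit{Ext}}
\newcommand{\Aut}{\mathit{Aut}}
\newcommand{\pd}{\partial}

\begin{document}

\title{Modular Extensions of Pointed Symmetric Fusion Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davydov and Simmons described the group of modular extensions of the representation category of a finite abelian group by a filtration, and Nikshych found such a filtration for every pointed symmetric fusion category. We determine the group itself, as a functor, for every pointed symmetric fusion category. We show that a modular extension is determined by its twists and one trilinear form, and we find all relations between these invariants. We present the subgroup of pointed extensions by generators and relations. As applications, we prove for modular extensions the classification proposed by Wang, Lin and Gu, and we determine exactly when the pointed extensions have a complement, and when they have a complement invariant under automorphisms.
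\end{abstract}

\tableofcontents

\section{Introduction}

A {\em modular extension} of a symmetric fusion category $\cS$ is a non-degenerate braided fusion category in which $\cS$ is embedded as its own centraliser. Lan, Kong and Wen \cite{lkw} showed that the classes of modular extensions form an abelian group, which for $\cS=\Rep(G)$ is $H^3(G,\bQ/\bZ)$. This paper is about the case of a pointed $\cS$. Such a category has the form $\C(B,z)=\Rep(G,z)$, where $B$ is a finite abelian group, $G=\widehat B$ is its character group, and the parity $z\in G$ satisfies $2z=0$. We write $\Mex(B,z)$ for its group of modular extensions and $\Lex(B,z)$ for the subgroup of pointed ones, the group of {\em Lagrangian extensions}.

For $z=0$, Davydov and Simmons \cite{ds} obtained an exact sequence
\begin{equation}\label{old}
0\longrightarrow \Lex(B,0)\longrightarrow H^3(G,\bQ/\bZ)\longrightarrow \Hom(\Lambda^3G,\bQ/\bZ)\longrightarrow 0
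\end{equation}
and described $\Lex(B,0)$ through the kernel and cokernel of a map to $\Ext(G,B)$; see also the earlier work of Mason and Ng \cite{mn}. The sequence \eqref{old} is dual to Breen's sequence for $H_3(G)$ \cite{br}, which has no natural splitting \cite{mi}. So its outer terms do not determine the middle one as a functor.

For arbitrary $z$, the closest results are due to Nikshych \cite{ni}. He filtered $\Mex(B,z)$ by the subgroups of trivial, pointed and integral extensions and computed the successive quotients. He also proved a K\"unneth formula and worked out the whole group for cyclic $G$ and for $G=(\bZ/2)^2$. In physics, modular extensions describe fermionic phases with symmetry, for which there are descriptions by cochain data \cite{abk,bchm}. For abelian $G$, Wang, Lin and Gu \cite{wlg} attached numerical invariants to a phase and a basis of $G$, extending the bosonic invariants of \cite{wl}. They derived constraints on the invariants and proposed a table of groups. The table rests on two assumptions: that the invariants are complete, and that every solution of the constraints occurs.

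Our purpose is to describe the functor $\Mex(B,z)$ with no extension problem left. Call a trilinear form $\omega:G^3\to\bQ/\bZ$ {\em $z$-alternating} if
\[
\omega(x,x+z,y)=\omega(y,x,x+z)=0\qquad\text{for all } x,y\in G,
\]
and let $\Alt^3(G,z)$ be the group of such forms. We attach one to every modular extension and obtain an exact sequence (theorem \ref{exact})
\begin{equation}\label{new}\tag{$*$}
0\longrightarrow \Lex(B,z)\longrightarrow \Mex(B,z)\overset{\omega}{\longrightarrow} \Alt^3(G,z)\longrightarrow 0\ .
\end{equation}
All three groups are products over the primary parts of $B$, so let $B$ be a $p$-group. For $z=0$ the first term is the symmetric square $S^2B$; this is in substance known from \cite{br} (see also \cite{de}). For $z\neq0$ we show that it is the universal target of a homogeneous quadratic function on the set of odd elements of $B$ (theorem \ref{lex}).

The two ends of \eqref{new} are glued by the twists. A modular extension is graded by $G$. For $n=p,p^2,\dots$ and $x\in G[n]=\{x\in G\mid nx=0\}$, the $n$th power of the twist acts on the component of degree $x$ by a scalar $\exp(2\pi iT_n(x))$. The twist itself acts on the component of degree $z$ by a scalar $\exp(2\pi i\sigma)$. Write $\pd T(x,y)=T(x+y)-T(x)-T(y)$ for the polarisation of a function $T$, and put $\lambda(x)=\omega(x,x,x)$. Our main result (theorem \ref{main}) says that $\Mex(B,z)$ is naturally isomorphic to the group of all collections
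\[
\sigma\in\bQ/\bZ,\qquad T_n:G[n]\to\bQ/\bZ\quad(n=p,p^2,\dots),\qquad \omega\in\Alt^3(G,z)
\]
such that, for $x,y,w\in G[n]$ and $v\in G[pn]$,
\begin{align}
&T_n(-x)=T_n(x),\qquad T_{pn}(x)=pT_n(x),\tag{T1}\label{T1}\\
&\pd T_n(x+y,w)=\pd T_n(x,w)+\pd T_n(y,w)+\tbinom n2\,\omega(x,y,w),\tag{T2}\label{T2}\\
&\pd T_n(pv,w)=\pd T_{pn}(v,w)+\tbinom n2\,\omega(v,v,w),\tag{T3}\label{T3}\\
&T_n(pv)=pT_{pn}(v)+\tbinom n2\,\lambda(v),\tag{T4}\label{T4}\\
&\pd T_n(x,z)=nT_n(x)+\varepsilon_n\lambda(x),\tag{T5}\label{T5}\\
&\sigma=0\ \text{ if }p\neq2;\qquad T_2(z)=2\sigma\ \text{ and }\ T_4(u)=\sigma\text{ whenever }2u=z,\ \text{ if }p=2.\tag{T6}\label{T6}
\end{align}
Here $\varepsilon_2=\varepsilon_4=1$ and all other $\varepsilon_n$ are zero. We call such a collection a {\em twist system}, and denote the group of twist systems by $\Tw(G,z)$. The relations are basis-free counterparts of the constraints in \cite{wlg}, written in the manner of Eilenberg and Mac Lane \cite{em}. For $z=0$ and $2G=0$ they recover the description of $H^3(G,\bQ/\bZ)$ by functions of degree at most three in \cite{gmn}.

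We draw two consequences. The first is the isomorphism type of $\Mex(B,z)$ for all $(B,z)$, which confirms the table of \cite{wlg} (corollary \ref{table}). The second is that \eqref{new} splits if and only if $z\in2G$, and that it splits $\Aut(G,z)$-equivariantly if and only if, in addition, $G$ has no direct summand $(\bZ/2^k)^4$ with $k\geq1$ (theorem \ref{split}). In particular this decides for which groups \eqref{old} splits equivariantly. In Appendix \ref{pointed} we extend the classification to modular extensions of any pointed braided fusion category. We do not treat non-abelian $G$.

We work over $\bC$ and use \cite{egno} as a general reference. Characters, cochains and quadratic functions take values in $\bQ/\bZ$, and $e(t)=\exp(2\pi it)$. A function $q$ is {\em quadratic} if $q(-x)=q(x)$ and $\pd q$ is bi-additive.

\section{Invariants of modular extensions}

In this section we construct $\omega$, $\sigma$ and $T_n$, and prove that they form a twist system.

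\subsection{The group $\Mex(B,z)$}\label{setup}

An element $b\in B$ is {\em even} if $z(b)=0$ and {\em odd} otherwise. The category $\cS=\C(B,z)$ consists of $B$-graded vector spaces, with the trivial associator and with the braiding given by the sign rule. We denote its simple objects by the elements of $B$. A non-degenerate braided fusion category containing $\cS$ is a modular extension exactly when its Frobenius--Perron dimension is $|B|^2$. Extensions are taken up to braided equivalence compatible with the embeddings.

Let $\D$ be a modular extension, and let $M_{X,Y}=c_{Y,X}c_{X,Y}$ be its monodromy. An object $X$ has {\em degree} $x\in G$ if $M_{b,X}=e(x(b))$ for all $b\in B$. This defines a grading $\D=\bigoplus_{x\in G}\D_x$ with $\D_0=\cS$, which is faithful because $\D$ is non-degenerate. Since its Frobenius--Perron dimension is an integer, $\D$ has a unique spherical structure with positive dimensions \cite[Propositions 8.23, 8.24]{eno}. The corresponding twist $\theta$ has finite order and satisfies
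\begin{equation}\label{bal}
\theta_{X\ot Y}=M_{X,Y}(\theta_X\ot\theta_Y),\qquad \theta_b=e(z(b))\ .
\end{equation}
If $X,Y\in\D_x$ are simple, then $Y\ot X^*\in\cS$, so $Y\simeq b\ot X$ for some $b$. By \eqref{bal},
\begin{equation}\label{shift}
\theta_{b\ot X}=e((x+z)(b))\,\theta_X\ .
\end{equation}

We use two operations. The Deligne product of extensions of $\C(B,z)$ and $\C(B',z')$ is an extension of $\C(B\oplus B',(z,z'))$. Next, let $K\subset B$ be a subgroup of even elements. The {\em contraction} of $\D$ along $K$ is the category of local modules over the group algebra of $K$. It is a modular extension of $\C(B/K,z)$, graded by the annihilator $K^\perp\subset G$. The free module functor from $\bigoplus_{x\in K^\perp}\D_x$ to the contraction is braided and preserves degrees and twists (see \cite{dmno,ko}). On $\cS$ it replaces a $B$-grading by the induced $B/K$-grading.

The sum of $\D$ and $\D'$ in $\Mex(B,z)$ is the contraction of $\D\boxtimes\D'$ along the antidiagonal of $B\oplus B$ \cite{lkw,ds}. The zero is the centre $\Z(\cS)$. For a parity-preserving homomorphism $f:B\to B'$, define $f_*\D$ as the contraction of $\D\boxtimes\Z(\C(B',z'))$ along the kernel of $(b,b')\mapsto f(b)+b'$.

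By \cite{js}, pointed extensions correspond to isomorphism classes of {\em Lagrangian extensions}. These are finite abelian groups $A\supset B$ with a non-degenerate quadratic function $q$ such that $q|_B=z$ and $B^\perp=B$. An element $a\in A$ has degree $\pd q(a,-)|_B$ and twist $e(q(a))$. The centre $\Z(\cS)$ corresponds to $B\oplus G$ with $q(b,x)=z(b)+x(b)$.

Every modular extension is nilpotent, hence a Deligne product of categories of prime power dimension, and $\Mex(B,z)$ is the product of the groups of the primary parts of $B$ \cite[Corollary 4.2]{ni}. {\em Until Appendix \ref{pointed} we assume that $B$ is a $p$-group, and $n$ ranges over $p,p^2,\dots$}

Fix a basis $x_i$ of $G$, with $x_i$ of order $N_i>1$. If $z=0$, the indices are $1,\dots,r$. If $z\neq0$, they are $0,1,\dots,r$, and we choose the basis so that $z=\frac{N_0}2x_0$. This is possible because an element of order two lies in a cyclic direct summand. Thus $z\notin2G$ means that $z\ne0$ and $N_0=2$. Let $b_i\in B$ be the dual basis, $x_i(b_j)=\delta_{ij}/N_i$. Then $b_0$ is odd and the other $b_i$ are even. Put $N_{ij}=\min(N_i,N_j)$ and $N_{ijk}=\min(N_i,N_j,N_k)$.

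\subsection{The trilinear form}

Polarising the definition shows that a $z$-alternating form is skew-symmetric. It also satisfies
\begin{equation}\label{diag}
\omega(x,x,y)=\omega(z,x,y),\qquad \lambda(x)=\omega(x,z,z)\ .
\end{equation}
So $\lambda$ is a character of order at most two, and it vanishes if $z\in2G$.

\begin{lemma}\label{forms}
A $z$-alternating form with $\lambda=0$ is determined by the values $\omega_{ijk}=\omega(x_i,x_j,x_k)$ for $i<j<k$. These satisfy $N_{ijk}\,\omega_{ijk}=0$.
\end{lemma}
\begin{proof}
The second claim follows from trilinearity. Suppose that all $\omega_{ijk}$ vanish. We must show that $\omega(x_i,x_i,x_j)=\omega(z,x_i,x_j)$ vanishes. This is clear if $z=0$ or $i=j$. Otherwise it is a multiple of $\omega(x_0,x_i,x_j)$, so it is enough to show that $\omega(x_0,x_0,y)=0$ for all $y$. If $N_0=2$, this value is $\lambda(y)$. If $N_0\geq4$, then by \eqref{diag} it has order at most two and equals $N_0/2$ times itself.
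\end{proof}

Recall \cite{wa} that a central simple complex superalgebra $E$ is either $\End(V)$ for a superspace $V$, or $Mat_m(\bC)\ot\bC[\epsilon]$ with $\epsilon$ odd and $\epsilon^2=1$. By the graded Skolem--Noether theorem, for every parity-preserving automorphism $g$ of $E$ there is a nonzero homogeneous $u_g\in E$, unique up to a scalar, such that
\begin{equation}\label{sn}
u_g\,a=(-1)^{|u_g||a|}\,g(a)\,u_g\qquad\text{for all homogeneous }a\in E\ .
\end{equation}
This element is invertible. For the parity automorphism it is even in the first case and odd in the second.

Suppose that the parity of $E$ comes from a $B$-grading. Then $g\in G$ acts on $E$, by $e(g(b))$ in degree $b$. Since $G$ is abelian, it preserves the line $\bC u_g$, so $u_g$ has a degree $f_E(g)\in B$. The element $u_gu_h$ satisfies \eqref{sn} for $g+h$, so $f_E:G\to B$ is a homomorphism. Similarly $u_g\ot u'_g$ satisfies \eqref{sn} in a graded tensor product $E\ot E'$, so $f_{E\ot E'}=f_E+f_{E'}$. If $E=\End(V)$ with $V\in\cS$, then $u_g$ is the action of $g$ on $V$, and $f_E=0$.

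Now let $X\in\D_x$ be nonzero. Its internal endomorphism algebra $E_X=X\ot X^*$ lies in $\cS$. It is thus a $B$-graded algebra, with $\Hom(b\ot X,X)$ in degree $b$. The action of $E_X\ot E_Y$ on $X\ot Y$ gives an isomorphism of algebras $E_X\ot E_Y\simeq E_{X\ot Y}$, compatible with triple products \cite{vz}. In particular $E_X\ot E_{X^*}\simeq\End(V)$ for $V=X\ot X^*\in\cS$. Hence $E_X$ has no proper nonzero graded ideal and has trivial supercentre, that is, it is central simple.

For nonzero $X,Y\in\D_x$ we have $X\ot Y^*\in\cS$, and so $f_{E_X}=-f_{E_{Y^*}}=f_{E_Y}$. Therefore $f_x=f_{E_X}$ depends only on $x$, and it is additive in $x$. Define
\[
\omega(x,y,w)=w(f_x(y))\ .
\]
This is a concrete form of the homomorphism $x\mapsto\D_x$ to the Picard group of $\cS$, which underlies the approach of \cite{ni}. That Picard group was computed in \cite{ca}.

\begin{proposition}\label{omega}
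The form $\omega$ is $z$-alternating. If $X\in\D_x$ is simple, then $E_X$ is supported on $f_x(G)$ and $\dim(X)^2=|f_x(G)|$. Moreover $\lambda(x)=0$ if and only if $\dim(X)$ is an integer.
\end{proposition}
\begin{proof}
Taking $g=y$ and $a=u_y$ in \eqref{sn} gives $\omega(x,y,y+z)=0$. So $\omega$ is skew-symmetric in its last two arguments. For simple $X$, the object $E_X$ is the sum of the elements of the subgroup $B_X=\{b\mid b\ot X\simeq X\}$, which therefore contains $f_x(G)$. By \eqref{shift}, the character $x+z$ vanishes on $B_X$. Hence $\omega(x,x+z,y)=-\omega(x,y,x+z)=0$.

Suppose that $g$ vanishes on $f_x(G)$. By skew-symmetry $f_x(g)=0$, so $u_g\in\End(X)$ is a scalar. Then $g$ acts trivially on $E_X$ and so vanishes on $B_X$. Thus $B_X=f_x(G)$. Finally, $\lambda(x)=z(f_x(z))$ is the parity of $u_z$, which is even exactly when $\dim(E_X)$ is a square.
\end{proof}

By \eqref{shift}, $\theta^n$ is a scalar $e(T_n(x))$ on $\D_x$ for $x\in G[n]$, and $\theta$ is a scalar $e(\sigma)$ on $\D_z$. We call $(\sigma,T_n,\omega)$ the {\em invariants} of $\D$.

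\begin{lemma}\label{add}
The invariants are additive on $\Mex(B,z)$. The invariants of $f_*\D$ are the pullbacks of those of $\D$ along the dual homomorphism $\widehat f$.
\end{lemma}
\begin{proof}
We have $\theta_{X\boxtimes X'}=\theta_X\boxtimes\theta_{X'}$ and $E_{X\boxtimes X'}=E_X\ot E_{X'}$. So the invariants of a Deligne product are the sums of those pulled back from the factors. The free module functor of a contraction preserves twists, and sends $E_X$ to the same superalgebra graded by $B/K$. So contraction restricts the invariants to $K^\perp$. The invariants of $\Z(\cS)$ vanish. Both claims follow.
\end{proof}

\begin{example}\label{ising}
The Ising category is a modular extension of the category of superspaces whose non-invertible simple object has dimension $\sqrt2$ and twist $e(1/16)$ \cite{ki}. An odd $b\in B$ of order two defines a parity-preserving map $\bZ/2\to B$. Let $\I_b$ be the image of the Ising category under this map. Its invariants satisfy
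\[
\sigma=\tfrac1{16},\qquad\lambda(x)=x(b),\qquad T_n(x)=\begin{cases}n/16,&x(b)\neq0,\\0,&x(b)=0.\end{cases}
\]
\end{example}

\begin{theorem}\label{exact}
The sequence \eqref{new} is exact. The values $\omega_{ijk}$ identify the group of $z$-alternating forms with $\lambda=0$ with $\prod_{i<j<k}\bZ/N_{ijk}$. If $z\notin2G$, every character of order at most two occurs as $\lambda$.
\end{theorem}
\begin{proof}
By proposition \ref{omega}, $\omega=0$ if and only if all simple objects are invertible. It remains to construct enough extensions.

If $z\notin2G$, then $b_0$ has order two, so $B[2]$ is generated by its odd elements. Hence sums of the $\I_b$ realise every character of order at most two as $\lambda$. If $z\in2G$, then $\lambda$ is always zero. We are left with forms having $\lambda=0$.

Let $i<j<k$ and $N=N_{ijk}$. Consider the map $f:(\bZ/N)^3\to B$ sending the standard basis to $\frac{N_i}Nb_i$, $\frac{N_j}Nb_j$, $\frac{N_k}Nb_k$. Give $(\bZ/N)^3$ the induced parity; the last two basis elements are even. Let $\D$ be the extension in proposition \ref{heis}. The map $\widehat f$ sends $x_i,x_j,x_k$ to the dual basis and the other basis elements to zero. So $f_*\D$ has $\lambda=0$, its value $\omega_{ijk}$ has order $N$, and its values on the other increasing triples vanish. Lemma \ref{forms} completes the proof.
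\end{proof}

\subsection{Relations between twists}

\begin{lemma}\label{conj}
Let $X\in\D_x$ and $Y\in\D_y$ be nonzero. Regard $M_{X,Y}$ as an element of degree zero in $E_X\ot E_Y$. Conjugation by it acts as $y$ on $E_X$ and as $x$ on $E_Y$. Hence $M_{X,Y}$ is proportional to $u_y\ot u_x$.
\end{lemma}
\begin{proof}
For $a:b\ot X\to X$, naturality and the hexagon axiom give
\[
M_{X,Y}(a\ot1)=(a\ot1)M_{b\ot X,Y}=e(y(b))\,(a\ot1)(1_b\ot M_{X,Y})\ .
\]
A morphism $a':b\ot Y\to Y$ corresponds to the element $a''=(1\ot a')(c_{b,X}\ot1)$ of $E_{X\ot Y}$, and
\[
M_{X,Y}\,a''=(1\ot a')M_{X,b\ot Y}(c_{b,X}\ot1)=a''(1_b\ot M_{X,Y})(M_{b,X}\ot1)=e(x(b))\,a''(1_b\ot M_{X,Y})\ .
\]
The last claim follows from uniqueness in \eqref{sn}.
\end{proof}

\begin{lemma}\label{mono}
Let $W$ be simple of degree $w\in G[n]$. For every $x\in G$ there is a scalar $\mu(x)$ such that $M_{X,W}^n=\mu(x)$ for all $X\in\D_x$. Moreover
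\[
\mu(x+y)=\mu(x)\mu(y)\,e\big(\tbinom n2\omega(x,y,w)\big)\ .
\]
\end{lemma}
\begin{proof}
Conjugation by $M_{X,W}^n$ acts as $nw=0$ on $E_X$ and as $nx$ on $E_W$. The latter action is trivial too, since the support $f_w(G)$ of $E_W$ is killed by $n$. So $M^n_{X,W}$ is a scalar. Applying this to direct sums shows that the scalar depends only on $x$.

Let $X\in\D_x$ and $Y\in\D_y$. The hexagon axiom gives $M_{X\ot Y,W}=PQ$, where
\[
P=(1\ot c_{W,Y})(M_{X,W}\ot1)(1\ot c_{W,Y})^{-1},\qquad Q=1\ot M_{Y,W}\ .
\]
Thus $P^n=\mu(x)$ and $Q^n=\mu(y)$. By lemma \ref{conj}, $Q$ is proportional to $1\ot u_w\ot u_y$, whose last two factors have degrees $f_y(w)$ and $f_w(y)$. By the same lemma, conjugation by $PQ$ multiplies $Q$ by
\[
e\big(\omega(y,w,w)+\omega(w,y,x+y)\big)=e(-\omega(x,y,w))\ .
\]
Here $\omega(y,w,w)$ and $\omega(w,y,y)$ cancel by \eqref{diag}. So $QP=e(\omega(x,y,w))PQ$, and the formula follows by expanding $(PQ)^n$.
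\end{proof}

\begin{proposition}\label{rel}
The invariants of a modular extension form a twist system.
\end{proposition}
\begin{proof}
Relation \eqref{T1} follows from the definition and the equality of twists of dual objects.

Take $W$ and $\mu$ as in lemma \ref{mono}. By \eqref{bal}, $\mu(x)=e(\pd T_n(x,w))$ for $x\in G[n]$, which gives \eqref{T2}. For $v\in G[pn]$ we have $\mu(v)^p=e(\pd T_{pn}(v,w))$ in the same way, and
\[
\mu(pv)=\mu(v)^p\,e\big(\tbinom p2\tbinom n2\omega(v,v,w)\big)\ .
\]
This is \eqref{T3}, since $\omega(v,v,w)=0$ for odd $p$.

Each instance of \eqref{T4}--\eqref{T6} involves only the subgroup generated by $z$ and one other element. Contracting along its annihilator, we may assume that $G$ has rank at most two. After subtracting extensions $\I_b$ we have $\lambda=0$. Then $\omega=0$ by lemma \ref{forms}, and the extension is pointed. The relations are additive, so it is enough to check them for Lagrangian extensions and for the $\I_b$.

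For a Lagrangian extension, $T_n(x)=nq(a)$ and $\sigma=q(a')$, where $a$ and $a'$ have degrees $x$ and $z$. This gives \eqref{T4} and \eqref{T6}. As $na\in B$, we also get
\[
\pd T_n(x,z)=\pd q(na,a')=z(na)=q(na)=nT_n(x)\ .
\]

For $\I_b$, both sides of \eqref{T4} and \eqref{T5} vanish if the argument vanishes on $b$. Otherwise these relations read
\[
0=\frac n4+\frac{n(n-1)}4,\qquad-\frac n8=\frac{n^2}{16}+\frac{\varepsilon_n}2\ ,
\]
and they hold modulo $\bZ$ for $n=2,4,8,\dots$ Finally $T_2(z)=2\sigma$, and $2u=z$ has no solution.
\end{proof}

\section{Lagrangian extensions of abelian groups with parity}

Here we show that Lagrangian extensions correspond to twist systems with $\omega=0$, and we present their group.

\subsection{Coordinates of twist systems}

For a twist system put
\[
t_i=T_{N_i}(x_i),\qquad t_{ij}=\pd T_{\max(N_i,N_j)}(x_i,x_j)\quad(i\neq j)\ .
\]
If $z\neq0$, put also $N_*=\max(8,2N_0)$ and
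\[
s_0=\begin{cases}\sigma,&N_0=2,\\ t_0,&N_0\geq4,\end{cases}\qquad s_i=t_{0i}-\frac{2N_i}{N_{0i}}\,t_i\quad(i\geq1)\ .
\]
The {\em coordinates} of the system are $(t_i,t_{ij})$ if $z=0$ and $(s_0,s_i,t_i,t_{ij})$ if $z\neq0$, with $1\leq i\le r$ and $i<j\le r$. Identify $\bZ/m$ with $\frac1m\bZ/\bZ$, and define
\[
P(B,z)=\begin{cases}
\displaystyle\prod_{i\geq1}\bZ/N_i\times\prod_{1\leq i<j}\bZ/N_{ij},&z=0,\\[18pt]
\displaystyle\bZ/N_*\times\prod_{i\geq1}\Big(\bZ/\tfrac{N_{0i}}2\times\bZ/2N_i\Big)\times\prod_{1\leq i<j}\bZ/N_{ij},&z\neq0.
\end{cases}
\]
Relation \eqref{T2} implies $T_n(0)=0$ and, by induction and \eqref{diag},
\begin{equation}\label{mult}
\pd T_n(kx,y)=k\,\pd T_n(x,y)+\tbinom k2\tbinom n2\,\omega(z,x,y)\qquad(k\in\bZ)\ .
\end{equation}

\begin{lemma}\label{range}
If $\omega=0$ or $z\in2G$, the coordinates of a twist system lie in $P(B,z)$.
\end{lemma}
\begin{proof}
If $z=2u$, then $\lambda=0$, and $\binom n2\omega(z,x,y)=n(n-1)\omega(u,x,y)=0$ for $y\in G[n]$. So in both cases the terms with $\omega$ or $\lambda$ disappear from \eqref{T3}--\eqref{T5} and from \eqref{mult}.

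Taking $k=-1$ and $y=x$ in \eqref{mult} gives $\pd T_n(x,x)=2T_n(x)$. Taking for $k$ the order of a basis element then gives $2N_it_i=0$ and $N_{ij}t_{ij}=0$. If $z=0$, then \eqref{T5} gives $N_it_i=0$, and we are done.

Let $z\neq0$. We have $N_*s_0=0$, since $t_0=2\sigma$ when $N_0=2$. For $i\geq1$ we claim that $\pd T_{N_i}(z,x_i)=\frac{N_{0i}}2t_{0i}$. If $N_i\geq N_0$, this is \eqref{mult}. Otherwise $z=\frac{N_i}2\cdot\frac{N_0}{N_i}x_0$, and $\pd T_{N_i}(\frac{N_0}{N_i}x_0,x_i)=t_{0i}$ by repeated use of \eqref{T3}. Now \eqref{T5} says that $\frac{N_{0i}}2t_{0i}=N_it_i$, that is, $\frac{N_{0i}}2s_i=0$.
\end{proof}

\begin{lemma}\label{det}
A twist system with $\omega=0$ and zero coordinates is zero.
\end{lemma}
\begin{proof}
All $t_i$ and $t_{ij}$ vanish, including those with an index $0$. Each $T_n$ is quadratic, and $G[n]$ is generated by the elements $y_i=\max(1,N_i/n)\,x_i$. By \eqref{T1} or \eqref{T4}, $T_n(y_i)$ is a multiple of $t_i$.

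Let $i\neq j$ and $N_i\geq N_j$. If $n\geq N_i$, then $\pd T_n(y_i,y_j)$ is a multiple of $t_{ij}$ by \eqref{T1}. If $n<N_i$, it equals $\pd T_{N_i}(x_i,y_j)$ by \eqref{T3}, and this is again a multiple of $t_{ij}$. So $T_n=0$. Finally, $\sigma$ is a coordinate if $z\notin2G$, and it vanishes by \eqref{T6} otherwise.
\end{proof}

\begin{lemma}\label{triv}
A Lagrangian extension $(A,q)$ with zero invariants is trivial.
\end{lemma}
\begin{proof}
Choose $a_i\in A$ of degree $x_i$. Consider a pair of distinct indices, named so that $N_i\leq N_j$. Then $N_j\,\pd q(a_i,a_j)=t_{ij}=0$, so adding a multiple of $b_j$ to $a_i$ makes $a_i$ orthogonal to $a_j$. This does not affect the other pairs of distinct indices. We may therefore take the $a_i$ pairwise orthogonal.

Adding $mb_i$ to $a_i$ preserves orthogonality and changes $q(a_i)$ by $m(x_i+z)(b_i)$. If $x_i\neq z$, then $(x_i+z)(b_i)$ has order $N_i$. Since $N_iq(a_i)=t_i=0$, we can make $q(a_i)=0$. If $x_i=z$, then $q(a_i)=\sigma=0$ already.

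The $a_i$ now generate an isotropic subgroup $L$ with $A=B+L$. The intersection $B\cap L$ is orthogonal to $A$, so it is zero. Hence $A=B\oplus G$ with $q(b,x)=z(b)+x(b)$.
\end{proof}

\subsection{Generators and relations for $\Lex(B,z)$}

\begin{example}\label{Aab}
Let $z=0$ and $a,b\in B$. Consider the group of quadruples $(u,v,x,\beta)\in\bQ\times\bQ\times G\times B$ with $u\equiv x(a)$ and $v\equiv x(b)$ modulo $\bZ$. The quadratic function $uv+x(\beta)$ is invariant under translation by $(1,0,0,-b)$ and $(0,1,0,-a)$. Let $A_{a,b}$ be the quotient by these two elements. It is an extension of $G$ by $B$, in which $(u,v,x,\beta)$ pairs with $B$ by the character $x$. So it is a Lagrangian extension, with $T_n(x)=nuv$. For $a=\sum k_ib_i$ and $b=\sum l_ib_i$ its coordinates are
\[
t_i=\frac{k_il_i}{N_i},\qquad t_{ij}=\frac{k_il_j+k_jl_i}{N_{ij}}\ .
\]
\end{example}

\begin{example}\label{Ab}
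Let $b\in B$ be odd. On the group of triples $(u,x,\beta)\in\bQ\times G\times B$ with $u\equiv x(b)$, the quadratic function $u^2/2+x(\beta)+z(\beta)$ is invariant under translation by $(1,0,-b)$. As before, the quotient $A_b$ is a Lagrangian extension. It has $T_n(x)=nu^2/2$ and $\sigma=1/8$. For $b=\sum k_ib_i$ its coordinates are
\begin{equation}\label{coord}
s_0=\frac{k_0^2}{N_*},\qquad s_i=\frac{k_i(k_0-k_i)}{N_{0i}},\qquad t_i=\frac{k_i^2}{2N_i},\qquad t_{ij}=\frac{k_ik_j}{N_{ij}}\ .
\end{equation}
\end{example}

The extensions $A_b$ and $\I_b$ are the categorical versions of the free fermion models used in \cite{wlg}.

For $z\neq0$, let $\Gamma(B,z)$ be the abelian group with a generator $[b]$ for each odd $b\in B$, and with relations
\[
[mb]=m^2[b],\qquad\sum_{J\subset\{1,2,3\}}(-1)^{|J|}\Big[b+\sum_{j\in J}a_j\Big]=0
\]
for odd integers $m$ and even $a_1,a_2,a_3\in B$.

\begin{lemma}\label{gamma}
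The formulas \eqref{coord} define an isomorphism $\Gamma(B,z)\to P(B,z)$.
\end{lemma}
\begin{proof}
A character of $\Gamma(B,z)$ is a function $\varphi(k_0,\dots,k_r)$ of integers, with $k_0=2m+1$ odd, which satisfies the two relations and has period $N_i$ in $k_i$. The second relation says that $\varphi$ has degree at most two. Equivalently, it is a combination, with unique coefficients in $\bQ/\bZ$, of
\[
1,\quad m,\quad\tbinom{m+1}2,\quad k_i,\quad\tbinom{k_i}2,\quad\tfrac12k_i(k_0-k_i)=mk_i-\tbinom{k_i}2,\quad k_ik_j\qquad(1\leq i<j)\ .
\]
Changing the signs of $k_0,\dots,k_r$ adds $-(2m+1)$ to $m$, adds $-2k_i$ to $k_i$, and adds $k_i$ to $\binom{k_i}2$. It fixes the other functions in the list. So $[-b]=[b]$ forces the coefficient of $m$ to vanish, and that of $\binom{k_i}2$ to be twice that of $k_i$. The relation $[3b_0]=9[b_0]$ forces the coefficient of $\binom{m+1}2$ to be eight times the constant term. Since $k_0^2=1+8\binom{m+1}2$, we get
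\[
\varphi=\alpha k_0^2+\sum_{i\geq1}\Big(\beta_ik_i^2+\gamma_i\,\frac{k_i(k_0-k_i)}2\Big)+\sum_{1\leq i<j}\gamma_{ij}k_ik_j
\]
with unique coefficients. Conversely, every such function satisfies both relations.

With $\gamma_{ji}=\gamma_{ij}$, periodicity in $k_0$ and in $k_i$ means that identically
\begin{gather*}
N_0(2k_0+N_0)\alpha+\sum_{i\ge1}\tfrac{N_0}2k_i\gamma_i=0,\\
N_i(2k_i+N_i)\beta_i+\tfrac{N_i}2(k_0-2k_i-N_i)\gamma_i+\sum_{j\neq0,i}N_ik_j\gamma_{ij}=0\ .
\end{gather*}
The first identity is equivalent to $N_*\alpha=0$ and $\frac{N_0}2\gamma_i=0$. In the second, varying $k_0$, $k_i$ and $k_j$ gives $N_i\gamma_i=2N_i\beta_i=N_i\gamma_{ij}=0$. Since $N_i$ is even, what remains of it is $\frac{N_i}2\gamma_i=0$. Thus the characters of $\Gamma(B,z)$ are exactly the compositions of \eqref{coord} with characters of $P(B,z)$, each occurring once.
\end{proof}

\begin{theorem}\label{lex}
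The invariants identify $\Lex(B,z)$ with the group of twist systems having $\omega=0$, and the coordinates identify both with $P(B,z)$. There are natural isomorphisms
\[
S^2B\to\Lex(B,0),\quad ab\mapsto A_{a,b},\qquad\qquad\Gamma(B,z)\to\Lex(B,z),\quad[b]\mapsto A_b\quad(z\neq0)\ .
\]
\end{theorem}
\begin{proof}
By proposition \ref{rel} and lemma \ref{range} we have homomorphisms
\[
\Lex(B,z)\longrightarrow\{\text{twist systems with }\omega=0\}\longrightarrow P(B,z)\ .
\]
They are injective by lemmas \ref{triv} and \ref{det}. For $z=0$, the coordinates of $A_{a,b}$ are the coefficients of $ab$ in the basis $b_i^2$, $b_ib_j$ of $S^2B\simeq P(B,0)$. For $z\neq0$, the coordinates of $A_b$ are the image of $[b]$ under the isomorphism of lemma \ref{gamma}. So the composite is surjective, both arrows are isomorphisms, and the stated maps are well defined and bijective. They are natural because, by lemma \ref{add}, $f_*A_{a,b}$ and $f_*A_b$ have the invariants of $A_{f(a),f(b)}$ and $A_{f(b)}$.
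\end{proof}

\begin{remark}
Theorem \ref{lex} makes explicit the map $\phi:\Lex(B,0)\to\Ext(G,B)^\tau$ of \cite{ds}, where $\tau$ sends an extension to its dual. Identify $B\ot B$ with $\Ext(G,B)$ by sending $a\ot b$ to the group of triples $(u,x,\beta)$ with $u\equiv x(a)$, taken modulo $(1,0,-b)$. The pairing $uu'+x(\beta')+x'(\beta)$ shows that $\tau(a\ot b)=b\ot a$. The group $A_{a,b}$ is the Baer sum of these two extensions, so $\phi(ab)=a\ot b+b\ot a$. It follows that $b\mapsto b\ot b$ identifies $B/2B$ with the cokernel of $\phi$. In \cite{ds} the cokernel is given as $B[2]$. The two are isomorphic as groups, but not as functors.
\end{remark}

\section{The structure of the group of modular extensions}

\subsection{Comparing $\Mex(B,z)$ with $\Tw(G,z)$}

\begin{theorem}\label{main}
For every finite abelian $p$-group $B$ and every parity $z$, the invariants give a natural isomorphism
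\[
\Mex(B,z)\ \longrightarrow\ \Tw(G,z),\qquad\D\mapsto(\sigma,T_n,\omega)\ .
\]
The extension $\D$ is pointed if and only if $\omega=0$, and integral if and only if $\lambda=0$.
\end{theorem}
\begin{proof}
The map is a natural homomorphism by lemma \ref{add} and proposition \ref{rel}. An extension in its kernel is pointed, and hence trivial by theorem \ref{lex}. Given a twist system, theorem \ref{exact} provides an extension with the same $\omega$. The difference of the two systems comes from a Lagrangian extension by theorem \ref{lex}. The last sentence follows from proposition \ref{omega}.
\end{proof}

\begin{corollary}\label{table}
If $z\in2G$, then
\[
\Mex(B,z)\ \simeq\ P(B,z)\times\prod_{i<j<k}\bZ/N_{ijk}\ ,
\]
where the last product is over all indices of the basis. If $z\notin2G$, then
\[
\Mex(B,z)\ \simeq\ \bZ/16\times\prod_{i\geq1}U_i\times\prod_{1\leq i<j}U_{ij}\times\prod_{1\leq i<j<k}\bZ/N_{ijk}\ ,
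\]
where
\[
U_i=\begin{cases}\bZ/8,&N_i=2,\\ \bZ/2N_i\times\bZ/2,&\text{otherwise},\end{cases}\qquad
U_{ij}=\begin{cases}\bZ/4,&N_i=N_j=2,\\ \bZ/N_{ij}\times\bZ/2,&\text{otherwise}.\end{cases}
\]
\end{corollary}
\begin{proof}
If $z\in2G$, the coordinates give a retraction of $\Mex(B,z)$ onto $\Lex(B,z)$, by lemma \ref{range} and theorem \ref{lex}. The quotient is described in theorem \ref{exact}.

Let $z\notin2G$, so that $x_0=z$. For $x\in G[2]$, relations \eqref{T1} and \eqref{T4} give $4T_2(x)=\lambda(x)$. For $n\geq4$ the last term of \eqref{mult} vanishes, as $\binom n2$ is even. Arguing as in lemma \ref{range}, we find for $1\le i<j$ that
\begin{equation}\label{glue}
8\sigma=\lambda(z),\quad
2N_it_i=\begin{cases}\lambda(x_i),&N_i=2,\\0,&\text{otherwise},\end{cases}\quad
N_{ij}t_{ij}=\begin{cases}\omega_{0ij},&N_i=N_j=2,\\0,&\text{otherwise}.\end{cases}
\end{equation}
On $\Lex(B,z)$ the coordinates $s_i$ with $i\geq1$ vanish. So $(\sigma,t_i,t_{ij},\omega)$ embeds $\Mex(B,z)$ in the group of solutions of \eqref{glue}. Both groups have order $|P(B,z)|\cdot|\Alt^3(G,z)|$, so they coincide. By theorem \ref{exact}, the form $\omega$ is freely parametrised by $\lambda(z),\lambda(x_i),\omega_{0ij}\in\bZ/2$ and by $\omega_{ijk}\in\bZ/N_{ijk}$ with $i\ge1$. The three kinds of equation in \eqref{glue} therefore contribute $\bZ/16$, $U_i$ and $U_{ij}$.
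\end{proof}

\begin{remark}
By \eqref{shift}, only $\D_z$ contributes to the Gauss sum of $\D$, so $e(\sigma)$ is the multiplicative central charge. The groups in \cite[Table I]{wlg} correspond to the subgroup where $\sigma=0$. If $z\notin2G$, passing to this subgroup removes the factor $\bZ/16$. If $0\neq z\in2G$, then $\sigma=\frac{N_0}4s_0$ by \eqref{T4} and \eqref{T6}, so the factor $\bZ/2N_0$ becomes $\bZ/\frac{N_0}4$. Taking the product over all primes gives the groups in that table. We also recover the groups $\bZ/2N_0$ (for cyclic $G$ with $N_0\ge4$) and $\bZ/16\times\bZ/8$ (for $G=(\bZ/2)^2$) of the examples treated in \cite{ni}.
\end{remark}

\subsection{Splittings}

The group $\Aut(G,z)$ of automorphisms of $G$ fixing $z$ acts on the sequence \eqref{new}. On twist systems it acts by pullback. Both conditions below can be checked one prime at a time, so the theorem holds as stated for every finite abelian $G$.

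\begin{theorem}\label{split}
The sequence \eqref{new} splits as a sequence of groups if and only if $z\in2G$. It splits as a sequence of $\Aut(G,z)$-modules if and only if $z\in2G$ and $G$ has no direct summand $(\bZ/2^k)^4$ with $k\geq1$.
\end{theorem}
\begin{proof}
For $z\in2G$ a retraction was found in corollary \ref{table}. For $z\notin2G$, the form of $\I_{b_0}$ has order two, whereas by \eqref{glue} any extension with this form has $\sigma$ of order 16. This proves the first claim.

For odd $p$, the terms with $\omega$ or $\lambda$ in \eqref{T1}--\eqref{T6} all vanish, so $\omega\mapsto(0,0,\omega)$ is an equivariant section. Let $p=2$ and $z\in2G$. As in lemma \ref{range}, such a term survives only in \eqref{T2}. Consider the vector space
\[
V_n=G[n]\big/\big(G[n/2]+2G[2n]\big)
\]
over $\bZ/2$. Its dimension is the number of indices $i$ with $N_i=n$, and the image of $z$ in it is zero. The form $\binom n2\omega$ on $G[n]$ descends to an alternating form $\overline\omega_n$ on $V_n$.

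Suppose that $\dim V_n\leq3$ for all $n$. Put $T_n(x)=\frac12$ if $\overline\omega_n\neq0$ and the image of $x$ in $V_n$ is nonzero, and put $T_n(x)=0$ otherwise. Put $\sigma=T_4(u)$ for any $u$ with $2u=z$; the image of $u$ in $V_4$ does not depend on the choice. For functions of order two, \eqref{T2} says that the sum of $T_n$ over the eight subsums of $x,y,w$ is $\overline\omega_n(x,y,w)$. When $\overline\omega_n\ne0$, both sides are $\frac12$ if $x,y,w$ are independent in $V_n$, and zero otherwise. The remaining relations hold because $2T_n=0$ and $T_n$ factors through $V_n$. There is at most one nonzero alternating trilinear form on $V_n$, so the construction is additive in $\omega$. It involves no choices, so it is an equivariant section.

Now suppose that four basis elements have the same order $N$, and let $G'$ be their span. Let $g$ be one of the four, taking $g=x_0$ if $x_0$ is among them. The automorphisms of $G'$ fixing $g$, extended by the identity on the other basis elements, lie in $\Aut(G,z)$. They induce the whole stabiliser of $g$ in $GL(V)$, where $V=G'/2G'$.

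Let $z'$ be the projection of $z$ to $G'$, and regard $F=\Alt^3(G',z')$ as a subgroup of $\Alt^3(G,z)$ by pullback. By theorem \ref{exact}, $F\simeq(\bZ/N)^4$, and $\omega\mapsto\binom N2\omega$ identifies $F/2F$ with the alternating trilinear forms on $V$. These are the forms $\frac12\det(v,-,-,-)$ with $v\in V$.

Assume that there is an equivariant section. For $\omega\in F$, consider the function $T_N$ of its image, restricted to $G'$. The automorphism $-1$ of $G$ fixes this function and changes the sign of $\omega$. So the function has order at most two, and it depends only on the class $v$ of $\omega$ in $F/2F$. Call it $T^v$. By \eqref{mult} it descends to $V$.

Let $v\neq0,g$, and extend $v,g$ to a basis $v,g,x,y$ of $V$. The joint stabiliser of $v$ and $g$ is transitive on the complement of the plane $\langle v,g\rangle$, so $T^v$ is constant there. By \eqref{T2}, the sum of $T^v$ over the seven nonzero elements of $\langle g,x,y\rangle$ is $\frac12$. Six of these lie outside the plane, and their contributions cancel. Hence $T^v(g)=\frac12$ for every $v\neq0,g$. This is impossible, because $v\mapsto T^v(g)$ is additive.
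\end{proof}

\appendix

\section{Twisted centres of Heisenberg groups}
\setcounter{subsection}{1}
\setcounter{subsubsection}{0}

Here we construct the extensions used in theorem \ref{exact}. They are centres of graded extensions of a symmetric category, as in the K\"unneth formula of \cite{ni}. The equation for $\nu$ below is the supercohomology equation of Gu and Wen \cite{gw}.

We use the following description from \cite[Sections 2 and 3.1]{ds}. Let $\alpha$ be a normalised 3-cocycle on a finite group $H$. The twisted Drinfeld centre $\Z(H,\alpha)$ consists of $H$-graded vector spaces with a projective action of $H$ which conjugates the grading. It is non-degenerate and integral, of dimension $|H|^2$. Its invertible objects are the pairs $(\gamma,\chi)$, where $\gamma\in H$ is central and $\chi$ is a 1-cochain with
\[
\delta\chi(h,h')=\alpha(h,\gamma,h')-\alpha(h,h',\gamma)-\alpha(\gamma,h,h')\ .
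\]
The quadratic function is $q(\gamma,\chi)=\chi(\gamma)$. The product of $(\gamma,\chi)$ and $(\gamma',\chi')$ is
\[
\big(\gamma\gamma',\ \chi+\chi'+\alpha(-,\gamma,\gamma')-\alpha(\gamma,-,\gamma')+\alpha(\gamma,\gamma',-)\big)\ .
\]

\begin{proposition}\label{heis}
Let $B=(\bZ/N)^3$ and $z(s,k,l)=\epsilon s/2$, where $\epsilon\in\{0,1\}$ and $\epsilon=0$ for odd $N$. Let $x,x',x''$ be the basis of $G$ dual to the standard one. Then $\C(B,z)$ has a modular extension for which $\lambda=0$ and $\omega(x,x',x'')$ has order $N$.
\end{proposition}
\begin{proof}
Let $H$ be the set $(\bZ/N)^3$ with the product
\[
(u,v,t)(u',v',t')=(u+u',\,v+v',\,t+t'+uv')\ .
\]
If $\epsilon=0$, take $\alpha=0$. If $\epsilon=1$, let $\bar u,\bar v,\bar t$ be the coordinates modulo two. Then $\delta\bar t=\kappa$, where the cocycle $\kappa=\bar u\cup\bar v$ comes from the central quotient $(\bZ/N)^2$. The class of $\kappa\cup\kappa$ on this quotient is $\bar u^2\bar v^2=Sq^1(\bar u\bar v^2)$. Classes in the image of $Sq^1$ vanish under the change of coefficients $\frac12:\bZ/2\to\bQ/\bZ$. So $\frac12\kappa\cup\kappa=\delta\nu$ for a normalised cochain $\nu$ on $(\bZ/N)^2$, and
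\[
\alpha=\tfrac12\,\bar t\cup\kappa+\nu
\]
is a normalised cocycle on $H$. It vanishes when its second or third argument is central. For $\gamma=(0,0,s)$ we have $\alpha(\gamma,h,h')=\frac s2\kappa(h,h')$.

In both cases it follows that
\[
(s,k,l)\ \mapsto\ \Big((0,0,s),\ \ \chi(u,v,t)=\frac{\epsilon st}2+\frac{ku+lv}N\Big)
\]
embeds $B$ in the group of invertible objects of $\Z(H,\alpha)$, and that $q$ restricts to $z$. Since $|H|=|B|$, the category $\Z(H,\alpha)$ is a modular extension of $\C(B,z)$. It is integral, so $\lambda=0$.

The monodromy of $(0,k,l)\in B$ with a vector of grade $(u,v,t)$ is $e((ku+lv)/N)$. So a simple object of degree $x'$ is supported on the elements $(1,0,t)$. These form one conjugacy class of size $N$, and the object has dimension at least $N$. By proposition \ref{omega}, $|f_{x'}(G)|\geq N^2$. As $f_{x'}(x'+z)=0$ and $z$ is a multiple of $x$, the group $f_{x'}(G)$ is generated by $f_{x'}(x)$ and $f_{x'}(x'')$. Both are killed by the order of $\omega$, which must therefore be $N$. By lemma \ref{forms}, this is also the order of $\omega(x,x',x'')$.
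\end{proof}

\section{Pointed braided fusion categories}\label{pointed}
\setcounter{subsection}{1}
\setcounter{subsubsection}{0}

Let $q$ be any quadratic function on a finite abelian group $A$. Let $B$ be the radical of $\pd q$, and let $z=q|_B$. The pointed braided category $\C(A,q)$ has symmetric centre $\C(B,z)$. A modular extension of $\C(A,q)$ is a non-degenerate braided fusion category containing it, in which its centraliser is $\C(B,z)$.

\begin{proposition}
The category $\C(A,q)$ has a pointed modular extension.
\end{proposition}
\begin{proof}
It is enough to embed $(A,q)$ in a non-degenerate quadratic group of order $|A||B|$. We use induction on $|B|$. If $B\neq0$, choose a character $\chi$ of $A$ whose restriction to $B$ has prime order $p$. Then $p\chi=\pd q(a,-)$ for some $a\in A$, determined modulo $B$, and $p\chi(a)=2q(a)$. We claim that, for a suitable $a$, there is $u\in\bQ/\bZ$ with
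\[
2pu=\chi(a),\qquad p^2u=q(a)\ .
\]
For odd $p$, take any $u$ with $pu=q(a)-\frac{p-1}2\chi(a)$.

For $p=2$ we need $d=q(a)-\chi(a)$ to vanish. We know that $2d=0$, and adding $b\in B$ to $a$ changes $d$ by $z(b)-\chi(b)$. This settles the case $\chi|_B\neq z$. If $\chi|_B=z$, then $q-\chi$ descends to a function on $A/B$ with non-degenerate polarisation, so $\sum_{y\in A}e(q(y)-\chi(y))\neq0$. The substitution $y\mapsto a-y$ multiplies this sum by $e(d)$. Hence $d=0$, and the claim holds.

The quadratic function $q(y)+k\chi(y)+k^2u$ on $A\oplus\bZ$ is now invariant under translation by $(-a,p)$. The quotient by this element contains $A$ with index $p$. An element of the quotient orthogonal to $B$ lies in $A$, so the new radical is $B\cap\ker\chi$, of index $p$ in $B$. The induction hypothesis applies.
\end{proof}

Lan, Kong and Wen \cite{lkw} proved that the modular extensions of a braided fusion category, if there are any, form a torsor over the group of modular extensions of its symmetric centre. They work with unitary categories. This is no restriction here, since the categories involved are nilpotent, so that they, their equivalences and their braidings are unitarisable \cite{ghr,ga}. Theorem \ref{main} now gives the following.

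\begin{corollary}
The modular extensions of any pointed braided fusion category $\C(A,q)$ form a non-empty torsor over $\prod_p\Tw(G_p,z_p)$, where $(G_p,z_p)$ are the primary parts of $(\widehat B,z)$.
\end{corollary}

\end{document}
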